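\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\def\PE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\rset{\mathbb{R}}
\def\rmd{\mathrm{d}}
\def\Y{\mathbf{Y}}
\def\Z{\mathbf{Z}}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\def\ft{\mathrm{ft}}
\def\TV{\mathrm{TV}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Error distribution estimation in high dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a linear model with $n$ observations and $N$ unknown effects, the distribution of the errors is usually estimated from residuals, a method known to break down when $N$ is large. We determine how well any method can do. As in the mixed model approach to heritability, we treat the part of the effects that cannot be estimated as a Gaussian random component. For a Gaussian design, $N\le(1-\delta)n$, and errors with bounded second moment whose distribution function is H\"older of order $s\ge 3/2$, the minimax rate in Kolmogorov distance is exactly $n^{-1/2}+\{N/(n\log n)\}^{s/2}$. It is thus logarithmic when $N$ is proportional to $n$. With no assumption at all on the errors, the rate is $n^{-1/2}+(N/n)^{3/4}$ up to a logarithmic factor, and uniform consistency is possible if and only if $N=o(n)$. The upper bound in this case holds for every symmetric log-concave design.
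\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The distribution of the errors of a linear model is needed to check a normality assumption, to run a residual bootstrap or to build prediction intervals. In quantitative genetics it is the distribution of the environmental part of a trait, and it has to be recovered in the presence of a very large number of genetic effects.

We consider the model
\begin{equation}\label{eq:model}
\Y=\Z u+\boldsymbol{\eps}\;,
\end{equation}
where $\Y=(Y_1,\dots,Y_n)'$ and the $n\times N$ matrix $\Z$ are observed, the rows $z_1',\dots,z_n'$ of $\Z$ are i.i.d., and $u\in\rset^N$ is unknown. No sparsity is imposed on $u$. The errors $\eps_1,\dots,\eps_n$ are i.i.d., independent of $\Z$, and have an unknown distribution function $F$. We want to estimate $F$ in the Kolmogorov distance $\|\cdot\|_\infty$. Throughout,
$$
\kappa=\min(1,N/n)\;,
$$
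and $F_n$ is the empirical distribution function of the unobserved errors.

For fixed $N$ and a smooth error density, the empirical distribution function of the residuals is $\sqrt n$-consistent, see \cite{loynes}. Portnoy \cite{portnoy} and Mammen \cite{mammen} let $N$ grow and found a bias of order $N/n$. This bias depends on how $u$ is fitted, and it exceeds the sampling error once $N^2/n\to\infty$. Chen and Lockhart \cite{chen} proved weak convergence of the least squares residual process for arbitrary fixed designs when $N^3\log^2N/n\to0$, for error densities with finite variance and a bounded derivative. When $N$ is proportional to $n$ the residual bootstrap fails \cite{bickel}, and El Karoui and Purdom \cite{elkaroui} proposed to repair it by a Gaussian deconvolution of leave-one-out prediction errors. Larger values of $N$ have been treated under sparsity \cite{chatterjee}.

All these works study particular procedures. They leave open whether the obstruction comes from the procedure or from the problem, and hence how many effects can be tolerated before $\sqrt n$-consistent estimation of $F$ becomes impossible. We know of no minimax lower bound for this problem which depends on $N$, and of no rate in Kolmogorov distance which is valid for every $F$. The lower bounds of deconvolution theory \cite{carroll,fan,durot} do not apply. They assume that the observations are blurred independently, whereas in \eqref{eq:model} the blur is generated by a single vector and can sometimes be removed.

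Part of our approach resembles the idea behind the heritability estimator of Bonnet, Gassiat and L\'evy-Leduc \cite{bonnet}, see also \cite{jiang,dicker2}. A vector of effects which is too large to be estimated can be handled as a Gaussian random effect, whatever its actual form. What remains of it is one variance component, and quadratic forms in $\Y$ estimate this component accurately. In \cite{bonnet} this serves to split the variance of $\Y$ between the effects and Gaussian errors. We want to recover the whole law of the errors, and a Gaussian component appears in both directions. For upper bounds, we estimate the variance component and remove it. For lower bounds, we show that in the mixed model with Gaussian effects the data are almost unchanged by any small and sufficiently fast oscillation of the error density. For smooth $F$ the two bounds match up to a constant. For rough $F$ a different estimator is needed, and it matches the lower bound up to a logarithm.

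Let us define the two estimators. The first one looks for a symmetry of the data. For $b\in\rset^N$, the linear involution
$$
R_b(z,y)=(-z,\;y-2z'b)
$$
changes the sign of $z$ and preserves the residual $y-z'b$. If the design is symmetric, then $R_u$ preserves the law $P$ of $(z_1,Y_1)$. Let $P_n$ be the empirical measure of the $(z_i,Y_i)$, and let $\mathcal C$ be the class of intersections of at most three open or closed affine half-spaces of $\rset^{N+1}$. We take for $\hat u$ any minimizer of
\begin{equation}\label{eq:Qn}
Q_n(b)=\sup_{B\in\mathcal C}\left|\sqrt{P_n(B)}-\sqrt{P_n(R_bB)}\right|\;.
\end{equation}
A minimizer exists because $Q_n$ takes finitely many values. The estimator $\hat F$ is the empirical distribution function of the residuals $Y_i-z_i'\hat u$. Square roots of the counts of mirrored intervals were used for univariate location by Compton and Valiant \cite{compton}, and counts of half-spaces underlie regression depth \cite{rousseeuw}.

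The second estimator is meant for Gaussian designs, $z_i\sim\mathcal N(0,\Sigma)$. Given $\delta\in(0,1)$, we set aside $m=\lfloor\delta n/2\rfloor$ observations and compute a pilot estimate $\check u$ from the first $n_1=n-m$ ones. Given these, the $m$ remaining residuals $Y_i-z_i'\check u$ are i.i.d. with law $F*\mathcal N(0,v)$, where $v=(\check u-u)'\Sigma(\check u-u)$. We estimate the variance component $v$ from the first $n_1$ observations, in two settings.
\begin{itemize}
\item[(a)] $N\le(1-\delta)n$, and both $u$ and the invertible matrix $\Sigma$ are arbitrary and unknown. Then $\check u$ is the least squares estimator, $\mathrm{RSS}$ is its residual sum of squares, and
$$
\hat v=\frac{N\,\mathrm{RSS}}{(n_1-N)(n_1-N+1)}\;.
$$
\item[(b)] $n/2\le N\le n^{2-\delta}$, $\Sigma=\Id$ and $|u|\le1$. Then $\check u=0$, and $\hat v$ is the point of $[0,1]$ closest to
$$
\frac1{n_1(n_1-1)}\sum_{i\ne j\le n_1}Y_iY_j\,z_i'z_j\;.
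$$
\end{itemize}
The statistic in (b) is the off-diagonal part of the quadratic form that gives the score of the profile likelihood of \cite{bonnet} at zero heritability, see also \cite{dicker}. Write $g^{\ft}(\xi)=\int e^{i\xi t}g(t)\rmd t$. Fix an even Schwartz function $K$ such that $K^{\ft}=1$ on $[-1,1]$ and $K^{\ft}=0$ outside $[-2,2]$. For $w\in\rset$ and $h>0$, define $k_{w,h}$ by
$$
k_{w,h}^{\ft}(\xi)=\big(e^{w\xi^2/2}-1\big)K^{\ft}(h\xi)\;.
$$
If $G_m$ is the empirical distribution function of the $m$ residuals and $s$ is the smoothness of $F$, we put
\begin{equation}\label{eq:Ftilde}
\widetilde F=G_m+G_m*k_{\hat v,\hat h}\;,\qquad \hat h^2=\frac{40s(\hat v+\kappa)}{\log m}+n^{-2/3}\;.
\end{equation}
The principle of deconvolving prediction errors is that of \cite{elkaroui}.

Section \ref{sec:theory} states the results, Section \ref{sec:discussion} describes their limits, and Section \ref{sec:proofs} contains the proofs.

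\section{Theoretical results}\label{sec:theory}

We use one assumption on the design for the upper bound on $\hat F$, and another for the lower bounds.

\begin{assumption}\label{A1}
The rows of $\Z$ have a log-concave density on $\rset^N$ which is symmetric about the origin.
\end{assumption}

\begin{assumption}\label{A2}
The entries of $\Z$ are independent, with mean $0$, variance $1$ and third absolute moments at most $M$.
\end{assumption}

Standardized Gaussian, uniform or Laplace entries satisfy both assumptions. Assumption \ref{A2} also covers independent genotypes, standardized with their population moments, whose allele frequencies stay away from $0$ and $1$.

Our first theorem shows that $\hat F$ is close to the estimator one would use if the errors were observed. It requires neither a density nor any moment of $F$.

\begin{theorem}\label{th:upper}
Let Assumption \ref{A1} hold, with $n\ge2$ and $1\le N\le n$. There is a universal constant $C$ such that, for every $u$, every $F$ and every $\alpha\in(0,1)$, with probability at least $1-\alpha$,
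$$
\|\hat F-F_n\|_\infty\le C\left(\frac{N\log(2n/N)+\log(1/\alpha)}{n}\right)^{3/4}.
$$
\end{theorem}

In particular $\sqrt n\,\|\hat F-F_n\|_\infty\to0$ in probability when $N\log n=o(n^{1/3})$. The usual Kolmogorov confidence band, centered at $\hat F$, is then asymptotically valid for every $F$.

We now turn to what no estimator can do. Let $\bar n=\max(n,N)$, so that $\kappa=N/\bar n$. Denote by $\mathbf P_F$ the law of $(\Z,\Y)$ when the errors have law $F$ and the effects are drawn, independently of $(\Z,\boldsymbol\eps)$, from
\begin{equation}\label{eq:prior}
u\sim\mathcal N\big(0,\Id/(2\bar n)\big)\;.
\end{equation}
Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. Up to the normalization of $\Z$, $\mathbf P_\Phi$ is the mixed model of \cite{bonnet} without null effects, with heritability $\kappa/(2+\kappa)$. Define
$$
\ell^2=\frac{\kappa}{180e^9\log n}\;,\qquad \psi(t)=\int_1^2\cos(t\zeta)\rmd\zeta\;,\qquad \bar\psi=\int\psi(t/\ell)\varphi(t)\rmd t\;.
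$$
For $0<A\le1/2$, let $F_A$ be the symmetric law with density
$$
\varphi(t)\left[1+A\{\psi(t/\ell)-\bar\psi\}\right].
$$

\begin{theorem}\label{th:hidden}
Let Assumption \ref{A2} hold, with $N\ge\log^3n$, and let $0<A\le1/2$ satisfy $2A^2\ell\le\kappa$. For $n\ge n_0(M)$,
$$
\|F_A-\Phi\|_\infty\ge\frac{A\ell}{20}\qquad\text{and}\qquad \TV(\mathbf P_{F_A},\mathbf P_\Phi)\le\frac Cn\;,
$$
where $\TV$ is the total variation distance and $C$ is universal.
\end{theorem}

These bounds lead to the minimax rates. For a set $\mathcal M$ of values of the unknown parameters, let
$$
\mathcal R(\mathcal M)=\inf\Big\{x\ge0:\ \inf_{T}\ \sup_{\mathcal M}\ \PP\big(\|T-F\|_\infty>x\big)\le1/4\Big\}\;,
$$
where $T$ ranges over all estimators. Our upper bounds hold with any other level in place of $1/4$, with different constants.

\begin{theorem}\label{th:all}
Let the design satisfy Assumptions \ref{A1} and \ref{A2}, with $1\le N\le n$, and let $\mathcal M$ consist of all pairs $(u,F)$. There are universal constants $c,C>0$ such that, for $n\ge n_0(M)$,
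$$
c\left(\frac1{\sqrt n}+\frac{\kappa^{3/4}}{(\log n)^{1/4}}+\kappa\right)\le\mathcal R(\mathcal M)\le C\left(\frac1{\sqrt n}+\{\kappa\log(2/\kappa)\}^{3/4}\right).
$$
In particular, $\mathcal R(\mathcal M)\to0$ if and only if $N=o(n)$.
\end{theorem}

For $s>0$, put $j=\lceil s\rceil-1$. Let $\mathcal F_s(L)$ be the set of $j$ times differentiable distribution functions such that $\int t^2\rmd F(t)\le L$ and $|F^{(j)}(t)-F^{(j)}(t')|\le L|t-t'|^{s-j}$ for all $t,t'$. On these classes the logarithms match as well.

\begin{theorem}\label{th:smooth}
Let $s\ge3/2$, $\delta\in(0,1)$, and $L\ge L_0(s)$ for a large enough constant $L_0(s)$. Let $\mathcal M$ be the model with Gaussian design, $F\in\mathcal F_s(L)$, and $(u,\Sigma)$ as in setting (a) or as in setting (b). There are constants $c,C,n_0$, depending only on $(s,L,\delta)$, such that for $n\ge n_0$,
$$
c\left\{\frac1{\sqrt n}+\Big(\frac{\kappa}{\log n}\Big)^{s/2}\right\}\le\mathcal R(\mathcal M)\le C\left\{\frac1{\sqrt n}+\Big(\frac{\kappa}{\log n}\Big)^{s/2}\right\}.
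$$
The upper bound is attained by $\widetilde F$. The lower bound remains true for any design satisfying Assumption \ref{A2}, with $n_0$ depending also on $M$.
\end{theorem}

We close this section with three remarks. Firstly, Theorem \ref{th:smooth} shows that $\sqrt n$-consistent estimation is possible if and only if $N=O(n^{1-1/s}\log n)$. For Lipschitz densities the threshold is $\sqrt n\log n$. The barrier found in \cite{portnoy,mammen} can therefore be moved by a factor $\log n$ and no further, while smoother densities allow it to be moved by a power of $n$. Without smoothness, Theorem \ref{th:all} rules out the rate $n^{-1/2}$ as soon as $N^3/(n\log n)\to\infty$.

Secondly, when $N$ is proportional to $n$ the rate is $(\log n)^{-s/2}$. The variance components can then be estimated at rate $n^{-1/2}$, but the shape of the errors cannot be estimated at any polynomial rate. By Theorem \ref{th:hidden}, every test of normality has power asymptotically equal to its level against some smooth alternatives at distance of order $(\log n)^{-s/2}$.

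Thirdly, the exponent stops changing at $s=3/2$. For $s<3/2$ the class $\mathcal F_s(L)$ contains $\mathcal F_{3/2}(L_0)$ when $L$ is large, so its rate is $n^{-1/2}+\kappa^{3/4}$ up to logarithms. An independent blur would give a different answer, since it excludes uniform consistency over all $F$ however small its variance is. Here a rough $F$ is more sensitive to the blur, but it also locates $u$ more precisely. Lemma \ref{lem:pop} below quantifies this compensation.

\section{Discussion}\label{sec:discussion}

We have obtained the exact minimax rate for $s\ge3/2$ under a Gaussian design, and the minimax exponent for all rougher classes. In Theorem \ref{th:all} the two bounds differ by a factor of order at most $\log n$, and we have not closed this gap.

Our upper bounds use the randomness of the design. They do not contain the fixed design results of \cite{mammen,chen}, and they do not cover discrete genotypes, although Theorem \ref{th:hidden} does.

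The estimator $\widetilde F$ only needs a least squares fit or a quadratic form, followed by one convolution. By contrast, we know no polynomial time algorithm for minimizing \eqref{eq:Qn}. Detecting an oscillation of the error density is close to the continuous learning with errors problem \cite{bruna}, which suggested the alternatives $F_A$. It is therefore possible that the exponent $3/4$ is out of reach of fast methods for rough $F$. The present work is purely theoretical and reports no simulations.

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line. We shall use the relative deviation inequalities of Vapnik and Chervonenkis \cite[Theorem 5.1]{bbl} in the following form.

\begin{lemma}\label{lem:vc}
Let $\mathcal B$ be a class of sets with shatter coefficients $S(\cdot)$, and let $\theta^2=4\{\log S(2n)+\log(8/\alpha)\}/n$. With probability at least $1-\alpha$, every $B\in\mathcal B$ satisfies
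$$
\big|\sqrt{P_n(B)}-\sqrt{P(B)}\big|\le\theta\;,\qquad\text{hence}\qquad |P_n(B)-P(B)|\le\theta\big(2\sqrt{P(B)}+\theta\big)\;.
$$
\end{lemma}

Indeed, the cited theorem gives both $P(B)-P_n(B)\le\theta\sqrt{P(B)}$ and $P_n(B)-P(B)\le\theta\sqrt{P_n(B)}$, and $\sqrt x-\sqrt y\le(x-y)/\sqrt x$ for $x>y\ge0$. The other lemmas are stated where they are needed and proved in Section \ref{sec:tech}.

\subsection{Proof of Theorem \ref{th:upper}}

Let $Q(b)$ be defined as in \eqref{eq:Qn} with $P$ in place of $P_n$. Write $(z,y)$ for an observation with law $P$, and $\eps=y-z'u$.

\begin{lemma}\label{lem:pop}
Under Assumption \ref{A1}, let $b\ne u$ satisfy $Q(b)\le q$, and put $W=z'(u-b)$. For every $t\in\rset$,
$$
P(|\eps-t|\le2|W|)\le30q\qquad\text{and}\qquad|P(\eps+W\le t)-F(t)|\le16q^{3/2}\;.
$$
\end{lemma}

Half-spaces of $\rset^{N+1}$ have Vapnik--Chervonenkis dimension $N+2$. By Sauer's lemma, the class $\mathcal C$ satisfies $\log S(2n)\le CN\log(2n/N)$. We work on the event of Lemma \ref{lem:vc} for $\mathcal C$, and we may assume that $\theta\le1$. Since $\mathcal C$ is invariant under every $R_b$, we have $\sup_b|Q_n(b)-Q(b)|\le2\theta$. As $Q(u)=0$,
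$$
Q(\hat u)\le Q_n(\hat u)+2\theta\le Q_n(u)+2\theta\le4\theta\;.
$$
If $\hat u=u$, then $\hat F=F_n$. Otherwise we apply Lemma \ref{lem:pop} with $b=\hat u$ and $q=4\theta$. Since $y-z'b=\eps+W$,
$$
\hat F(t)-F_n(t)=P_n(B_1)-P_n(B_2)\;,\qquad B_1=\{\eps+W\le t<\eps\}\;,\quad B_2=\{\eps\le t<\eps+W\}\;.
$$
Both sets belong to $\mathcal C$ and have $P$-measure at most $30q$. Moreover $P(B_1)-P(B_2)=P(\eps+W\le t)-F(t)$. Therefore
$$
\|\hat F-F_n\|_\infty\le16q^{3/2}+2\theta\big(2\sqrt{30q}+\theta\big)\le C\theta^{3/2}\;,
$$
which is the announced bound. \qed

\subsection{Proof of Theorem \ref{th:hidden}}

Put $\gamma(t)=A\{\psi(t/\ell)-\bar\psi\}$, $g=\gamma\varphi$ and $\rho^2=\kappa/(3e^9)$, so that $\rho^2/\ell^2=60\log n$. The function $\psi$ is the Fourier transform of the uniform law $\pi$ on $\{1\le|\zeta|\le2\}$. Hence
\begin{equation}\label{eq:gft}
g^{\ft}(\xi)=A\int e^{-(\xi+\zeta/\ell)^2/2}\pi(\rmd\zeta)-A\bar\psi e^{-\xi^2/2}\;,\qquad 0\le\bar\psi\le e^{-1/(2\ell^2)}\;.
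\end{equation}
In particular $|\gamma|\le1$, so $F_A$ is a probability distribution. By Plancherel's identity $\int\psi^2\le4$, so that
$$
\int\gamma^2\varphi\le A^2\int\psi(t/\ell)^2\varphi(t)\rmd t\le2A^2\ell\le\kappa\;.
$$
For $0\le t\le\ell/4$ we have $\psi(t/\ell)-\bar\psi\ge\cos(1/2)-1/4$ and $\varphi(t)\ge\varphi(1/4)$. Since $F_A(0)=\Phi(0)$ by symmetry, $F_A(\ell/4)-\Phi(\ell/4)\ge A\ell/20$. This is the first claim.

To prove the second claim we change the laws of the errors one at a time, as in Lindeberg's method. The main point is that, at each step, the other observations leave $u$ uncertain at scale $\rho$.

\begin{lemma}\label{lem:ball}
Let Assumption \ref{A2} and \eqref{eq:prior} hold. Consider at most $n$ observations whose errors are independent, each with density $\varphi$ or $\varphi(1+\gamma)$, where $\int\gamma^2\varphi\le\kappa$. Every possibly randomized estimator $\tilde u$ based on these observations satisfies $\PP(|\tilde u-u|\le\rho)\le e^{-N}$.
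\end{lemma}

Let $\mathbf P^{(k)}$ be the law of $(\Z,\Y)$ under \eqref{eq:prior} when the first $k$ errors have law $F_A$ and the others have law $\Phi$. Fix $k\in\{1,\dots,n\}$ and let $\mathcal D=(z_i,Y_i)_{i\ne k}$. The triple $(u,\mathcal D,z_k)$ has the same law in the models indexed by $k-1$ and $k$. Let $\mu$ be the conditional law of $z_k'u$ given $(\mathcal D,z_k)$. The two conditional densities of $Y_k$ are $\varphi*\mu$ and $(\varphi+g)*\mu$, so
\begin{equation}\label{eq:step}
\TV(\mathbf P^{(k)},\mathbf P^{(k-1)})=\tfrac12\,\PE\|g*\mu\|_1\;.
\end{equation}

Let $\tilde u$ be drawn from the conditional law of $u$ given $\mathcal D$, conditionally independently of $u$ and $z_k$. Let $\phi_j$ be the characteristic function of the $j$th entry of $z_k$. As $z_k$ is independent of $(u,\mathcal D)$,
$$
\PE|\mu^{\ft}(\xi)|^2=\PE\,e^{i\xi z_k'(u-\tilde u)}=\PE\prod_{j=1}^N\phi_j\big(\xi(u_j-\tilde u_j)\big)\;.
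$$
A third order Taylor expansion gives $|\phi_j(x)|\le1-x^2/3\le e^{-x^2/3}$ for $|x|\le1/M$. Thus, on the band $J=\{1/(2\ell)\le|\xi|\le3/\ell\}$,
$$
\PE|\mu^{\ft}(\xi)|^2\le\PP(|u-\tilde u|\le\rho)+\PP\Big(\max_j|u_j-\tilde u_j|>\frac{\ell}{3M}\Big)+e^{-\rho^2/(12\ell^2)}\;.
$$
The first term is at most $e^{-N}$ by Lemma \ref{lem:ball}, and the last one equals $n^{-5}$. Both $u$ and $\tilde u$ have law \eqref{eq:prior}, so the middle term is at most
$$
4N\exp\{-\bar n\ell^2/(36M^2)\}=4N\exp\{-cN/(M^2\log n)\}\;.
$$
Since $N\ge\log^3n$, we obtain $\PE|\mu^{\ft}(\xi)|^2\le3n^{-5}$ on $J$ for $n\ge n_0(M)$.

Outside $J$, we have $|\xi+\zeta/\ell|\ge1/(2\ell)$ for every $\zeta$ in the support of $\pi$. By \eqref{eq:gft} and Jensen's inequality,
$$
\int_{J^c}|g^{\ft}|^2\le Ce^{-1/(4\ell^2)}\le Cn^{-5}\;.
$$
Since $\|g\|_2\le1$ and $|\mu^{\ft}|\le1$, Plancherel's identity yields $\PE\|g*\mu\|_2^2\le Cn^{-5}$.

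Finally $|g|\le\varphi$, and the probability measure $\PE(\varphi*\mu)$ has second moment $1+\kappa/2\le2$. We apply the Cauchy--Schwarz inequality on $[-n,n]$ and Chebyshev's inequality outside this interval, and get
$$
\PE\|g*\mu\|_1\le\sqrt{2n}\,\PE\|g*\mu\|_2+2n^{-2}\le Cn^{-2}\;.
$$
Summing \eqref{eq:step} over $k$ completes the proof. \qed

\subsection{Proof of Theorem \ref{th:all}}

The upper bound follows from Theorem \ref{th:upper} and the Dvoretzky--Kiefer--Wolfowitz inequality $\PP(\|F_n-F\|_\infty>x)\le2e^{-2nx^2}$, see \cite{massart}.

For the lower bounds we use Le Cam's argument. Suppose that two admissible laws $F^{(0)}$ and $F^{(1)}$, combined with a prior on $u$, give laws of $(\Z,\Y)$ at total variation distance at most $1/3$. Suppose also that the prior gives mass at most $1/20$ to inadmissible values of $u$. Then, at some admissible parameter, any estimator makes an error of at least $\|F^{(0)}-F^{(1)}\|_\infty/2$ with probability at least $1/3-1/20>1/4$. Hence
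\begin{equation}\label{eq:lecam}
\mathcal R(\mathcal M)\ge\|F^{(0)}-F^{(1)}\|_\infty/2\;.
\end{equation}

Taking $u=0$ and the laws $\mathcal N(0,1)$ and $\mathcal N(0,1+c/\sqrt n)$ gives $\mathcal R(\mathcal M)\ge c/\sqrt n$, by Pinsker's inequality.

To obtain the term $\kappa$, let $w=\kappa/4$ and, for $t\ge0$, consider
$$
H_t=(1-w)\mathcal N(0,1)+w(\delta_t+\delta_{-t})/2\;.
$$
For every $t>0$ the Kolmogorov distance between $H_t$ and $H_0$ is at least $w/2$. Use the prior \eqref{eq:prior}, and condition on $\Z$, on the set $I$ of errors drawn from the atomic part, and on their signs. Then $\Y$ is Gaussian, its mean is linear in $t$, and its covariance is $\Z\Z'/(2n)+\mathrm{diag}(\mathbf 1_{i\notin I})$. If $|I|\le N$, the rows indexed by $I$ are almost surely linearly independent, so this covariance is invertible. The conditional law is then continuous in $t$ for the total variation distance. By dominated convergence and Markov's inequality,
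$$
\limsup_{t\to0}\TV(\mathbf P_{H_t},\mathbf P_{H_0})\le\PP(|I|>N)\le nw/N=1/4\;.
$$
Thus $\mathcal R(\mathcal M)\ge\kappa/16$ by \eqref{eq:lecam}.

It remains to obtain the term $\kappa^{3/4}(\log n)^{-1/4}$. It is at most $n^{-1/2}$ if $N<\log^3n$ and $n$ is large, and it is at most $\kappa$ if $\kappa\log n\ge1$. In the other cases we apply Theorem \ref{th:hidden} with $A=\frac12\min(1,\sqrt{\kappa/\ell})$. Since $\kappa\log n<1$,
$$
A\ell=\tfrac12\min\big(\ell,\sqrt{\kappa\ell}\,\big)\ge c\,\kappa^{3/4}(\log n)^{-1/4}\;,
$$
and \eqref{eq:lecam} concludes the proof. \qed

\subsection{Proof of Theorem \ref{th:smooth}}

We begin with the lower bound, taking $\Sigma=\Id$ in the Gaussian case. The two Gaussian laws used above belong to $\mathcal F_s(L)$ if $L_0(s)$ is large, so $\mathcal R(\mathcal M)\ge c/\sqrt n$. This is enough when $N<\log^3n$.

Otherwise take $A=c_1\ell^{s-1}$ with $c_1\le1/2$. Since $s\ge3/2$ and $\ell\le1$, we have $2A^2\ell\le\ell^2\le\kappa$, so Theorem \ref{th:hidden} applies. The derivative of $F_A-\Phi$ is $g$, and $\|g^{(i)}\|_\infty\le C_iA\ell^{-i}$ for every $i\ge0$. By interpolation, the H\"older constant of order $s$ of $F_A-\Phi$ is at most $CA\ell^{1-s}=Cc_1$. The second moment of $F_A$ is at most $2$. Hence $F_A\in\mathcal F_s(L)$ if $L_0(s)$ is large. In setting (b), the prior \eqref{eq:prior} gives to $\{|u|>1\}$ a mass at most $\PP(\chi^2_N>2N)$, which tends to zero. Theorem \ref{th:hidden} and \eqref{eq:lecam} now give $\mathcal R(\mathcal M)\ge c\ell^s$, as required.

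The upper bound rests on two lemmas. The first one controls the variance component.

\begin{lemma}\label{lem:var}
In settings (a) and (b), uniformly over $\mathcal M$, we have $\hat v=O_P(\kappa)$ and $\hat v-v=O_P(\sqrt N/n)$.
\end{lemma}

The second one controls the deconvolution step.

\begin{lemma}\label{lem:deconv}
Let $s\ge3/2$, $F\in\mathcal F_s(L)$ and $\alpha\in(0,1)$. Let $G_m$ be the empirical distribution function of $m\ge2$ independent variables with law $F*\mathcal N(0,v)$. Let $w\ge0$ and $h\in(0,1]$ be fixed numbers such that $|w-v|\le h^2$ and $w\le h^2\log m/(40s)$. With probability at least $1-\alpha$,
$$
\|G_m+G_m*k_{w,h}-F\|_\infty\le C(s,L,\alpha)\big(m^{-1/2}+h^s+|w-v|\big)\;.
$$
\end{lemma}

The quantity $\sqrt N/n$ is at most $n^{-3/4}$ if $N\le\sqrt n$, at most $\kappa n^{-1/4}$ if $\sqrt n<N\le n$, and at most $n^{-\delta/2}$ if $N>n$. In every case it is negligible with respect to $\kappa/\log n+n^{-2/3}$. By Lemma \ref{lem:var} and \eqref{eq:Ftilde}, the pair $(w,h)=(\hat v,\hat h)$ therefore satisfies the conditions of Lemma \ref{lem:deconv} with probability tending to one. Moreover, since $s/3\ge1/2$,
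$$
\hat h^s=O_P\big((\kappa/\log n)^{s/2}+n^{-1/2}\big)\;.
$$
Finally, $\sqrt N/n\le n^{-1/2}$ if $N\le n$, and $\sqrt N/n=o\big((\log n)^{-s/2}\big)$ if $N>n$. We conclude by applying Lemma \ref{lem:deconv} conditionally on the first $n_1$ observations. \qed

\subsection{Proofs of technical lemmas}\label{sec:tech}

\subsubsection{Proof of Lemma \ref{lem:pop}}

Both $r=y-z'b=\eps+W$ and $W$ are linear functions of $(z,y)$, and $R_b$ maps $(r,W)$ to $(r,-W)$. The variable $W$ is independent of $\eps$ and has an even log-concave density $p$, since marginals of log-concave densities are log-concave. For $B\in\mathcal C$, the condition $Q(b)\le q$ gives
\begin{equation}\label{eq:hell}
|P(B)-P(R_bB)|\le q\sqrt{2\{P(B)+P(R_bB)\}}\;.
\end{equation}

We first take $B=\{r\le t,\ W<0\}$, which is disjoint from $R_bB=\{r\le t,\ W>0\}$. By the symmetry of $W$ and \eqref{eq:hell},
$$
P(t-|W|<\eps\le t+|W|)=2\{P(B)-P(R_bB)\}\le3q\;.
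$$
Let $\lambda$ be the median of $|W|$. It follows that every interval $(t-\lambda,t+\lambda]$ has $F$-mass at most $6q$. A closed interval of length $4|W|$ is covered by at most $1+2|W|/\lambda$ such intervals. The survival function of $|W|$ is log-concave, so $P(|W|>x\lambda)\le2^{-x}$ for $x\ge1$, and $\PE|W|\le2\lambda$. Therefore
$$
P(|\eps-t|\le2|W|)\le6q(1+2\PE|W|/\lambda)\le30q\;.
$$

We next take, for $a\in(0,\infty]$, the set $B_a=\{r-W\le t<r+W,\ W<a\}$, which belongs to $\mathcal C$. In terms of $\eps$,
$$
B_a=\{\eps\le t<\eps+2W,\ W<a\}\;,\qquad R_bB_a=\{\eps+2W\le t<\eps,\ W>-a\}\;.
$$
These are disjoint subsets of $\{|\eps-t|\le2|W|\}$. With $\Delta(w)=F(t+w)+F(t-w)-2F(t)$, inequality \eqref{eq:hell} gives
\begin{equation}\label{eq:wedge}
\left|\int_0^a\Delta(2w)p(w)\rmd w\right|=|P(R_bB_a)-P(B_a)|\le q\sqrt{60q}\le8q^{3/2}\;.
\end{equation}
On the other hand,
$$
P(\eps+W\le t)-F(t)=\int_0^\infty\Delta(w)p(w)\rmd w=2\int_0^\infty\Delta(2w)\,\omega(w)\,p(w)\rmd w\;,
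$$
where $\omega(w)=p(2w)/p(w)$, with $\omega(w)=0$ if $p(w)=0$. The function $-\log p$ is convex and nondecreasing on $(0,\infty)$, so $\omega$ is nonincreasing with values in $[0,1]$. Hence $\omega(w)=\int_0^1\mathbf 1_{\{w<a(x)\}}\rmd x$ for almost every $w$, where $a(x)$ is the right endpoint of $\{\omega>x\}$. Integrating \eqref{eq:wedge} over $x$ gives the bound $16q^{3/2}$. \qed

\subsubsection{Proof of Lemma \ref{lem:ball}}

Let $\PP_0$ refer to the model in which all errors are standard Gaussian, the estimator being computed from the data by the same rule. We still write $\Z$ for the matrix of the rows that are used. Under $\PP_0$, the conditional law of $u$ given the data is Gaussian with precision matrix $D=\Z'\Z+2\bar n\,\Id$. Its density is at most $(2\pi)^{-N/2}(\det D)^{1/2}$. By Hadamard's inequality and the independence of the columns of $\Z$, we have $\PE\det D\le(3\bar n)^N$. A ball of radius $\rho$ in $\rset^N$ has volume at most $(2\pi e\rho^2/N)^{N/2}$. Thus
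$$
\PP_0(|\tilde u-u|\le\rho)\le(3e\rho^2\bar n/N)^{N/2}=e^{-4N}\;.
$$
The joint law of $(u,\Z,\boldsymbol\eps,\tilde u)$ under $\PP$ has density $\Lambda=\prod_i\{1+\gamma(\eps_i)\}$ with respect to its law under $\PP_0$, the product being over the perturbed errors. We have $\PE_0\Lambda^2\le(1+\kappa)^n\le e^N$. By the Cauchy--Schwarz inequality, $\PP(|\tilde u-u|\le\rho)\le e^{N/2}e^{-2N}\le e^{-N}$. \qed

\subsubsection{Proof of Lemma \ref{lem:var}}

Consider setting (a), and let $\Z$ and $\boldsymbol\eps$ refer to the first $n_1$ observations. Put $\nu=n_1-N\ge\delta n/2$. Replacing $\Z$ by $\Z\Sigma^{-1/2}$ and $u$ by $\Sigma^{1/2}u$ changes neither $v$ nor $\mathrm{RSS}$, so we may take $\Sigma=\Id$. Since $\mathrm{RSS}\le|\boldsymbol\eps|^2=O_P(n)$, we get $\hat v=O_P(\kappa)$.

The ratio $v/\mathrm{RSS}$ is unchanged when $\boldsymbol\eps$ is rescaled, and when $\Z$ and $\boldsymbol\eps$ are multiplied on the left by the same orthogonal matrix. As the law of $\Z$ is orthogonally invariant, the conditional law of this ratio is the same for every $\boldsymbol\eps\ne0$. We may therefore compute it with standard Gaussian errors. Then $\mathrm{RSS}\sim\chi^2_\nu$ is independent of $(\Z,\check u)$, and $v=\zeta'(\Z'\Z)^{-1}\zeta$ for a standard Gaussian vector $\zeta$ independent of $\Z$. By the classical property of Wishart matrices, $|\zeta|^2/v\sim\chi^2_{\nu+1}$ independently of $\zeta$. Thus $v/\hat v$ has the law of
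$$
\frac{\chi^2_N}{N}\cdot\frac{\nu+1}{\chi^2_{\nu+1}}\cdot\frac{\nu}{\chi^2_\nu}=1+O_P(N^{-1/2})\;.
$$
Hence $\hat v-v=O_P(\kappa/\sqrt N)=O_P(\sqrt N/n)$.

In setting (b), we have $\hat v\le1\le2\kappa$ and $v=|u|^2\in[0,1]$. Since $\PE(yz)=u$, the $U$-statistic defining $\hat v$ has mean $v$. Moreover,
$$
\PE\{y^2(z'u)^2\}=3v^2+v\,\PE\eps^2\;,\qquad \Gamma:=\PE(y^2zz')=(v+\PE\eps^2)\Id+2uu'\;.
$$
By Hoeffding's formula, its variance is at most
$$
\frac{4\,\PE\{y^2(z'u)^2\}}{n_1}+\frac{2\,\mathrm{Tr}(\Gamma^2)}{n_1(n_1-1)}\le C\Big(\frac1n+\frac N{n^2}\Big)\le\frac{CN}{n^2}\;.
$$
Projecting onto $[0,1]$ does not increase the error. \qed

\subsubsection{Proof of Lemma \ref{lem:deconv}}

For $x\in\rset$, put $\sigma=x/h^2$. The kernel $k_{x,h}$ is even, has integral zero, and satisfies $k_{x,h}(t)=h^{-1}k_{\sigma,1}(t/h)$. The function $k_{\sigma,1}^{\ft}$ is supported in $[-2,2]$, and its derivatives of orders $0$ to $4$ are bounded by $C|\sigma|e^{3|\sigma|}$. Hence $(1+t^4)|k_{\sigma,1}(t)|\le C|\sigma|e^{3|\sigma|}$, and
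\begin{equation}\label{eq:kernel}
\int|t|^a\,|k_{x,h}(t)|\,\rmd t\le Ch^a|\sigma|e^{3|\sigma|}\;,\qquad0\le a\le2\;.
\end{equation}
Since $0\le F\le1$, interpolation shows that the derivatives of $F$ of order less than $s$ are bounded by a constant depending on $(s,L)$. In particular $F'\le C$ and
\begin{equation}\label{eq:second}
|F(t+x)+F(t-x)-2F(t)|\le C|x|^{\min(s,2)}\;.
\end{equation}

We first bound the bias. Let $G=F*\mathcal N(0,v)$ and $K_h=h^{-1}K(\cdot/h)$. Comparing Fourier transforms of the finite signed measures that are convolved with $F$, we find
$$
G+G*k_{w,h}-F=(F-F*K_h)*\{\mathcal N(0,v)-\delta_0\}+F*k_{w-v,h}\;.
$$
The kernel $K$ has integral one and all its other moments vanish, so the first term is bounded by $Ch^s$. By \eqref{eq:kernel}, \eqref{eq:second} and $|w-v|\le h^2$, the second term is bounded by
$$
Ch^{\min(s,2)}\,|w-v|/h^2\le C(h^s+|w-v|)\;.
$$

We now bound the random part. Let $E=G_m-G$. We combine the Dvoretzky--Kiefer--Wolfowitz inequality with Lemma \ref{lem:vc} for the class of intervals, and use $G'\le C$. With probability at least $1-\alpha$,
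$$
\|E\|_\infty\le Cm^{-1/2}\;,\qquad|E(t-x)-E(t)|\le C\Big(\sqrt{\frac{|x|\log m}{m}}+\frac{\log m}{m}\Big)\quad\text{for all }t,x\;.
$$
For $\sigma=w/h^2$ we have $\sigma e^{3\sigma}\le e^{4\sigma}\le m^{1/(10s)}$. As $k_{w,h}$ has integral zero, \eqref{eq:kernel} gives
$$
\|E*k_{w,h}\|_\infty\le Cm^{1/(10s)}\Big(\sqrt{\frac{h\log m}{m}}+\frac{\log m}{m}\Big)\;.
$$
If $h\le m^{-1/(4s)}$, the right-hand side is at most $Cm^{-1/2}$, because $1/(10s)<1/(8s)$. If $m^{-1/(4s)}<h\le1$, it is at most $Cm^{-1/4}\le Ch^s$. Adding the bounds on the bias and on $E+E*k_{w,h}$ proves the lemma. \qed

\end{document}
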